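\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=30mm,outer=30mm,top=28mm,bottom=28mm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Convergence of large solutions to steady states and traveling waves in a free boundary model of cell motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global dynamics of the two-dimensional Hele-Shaw/Keller-Segel model of cell motility introduced by Berlyand and Rybalko. The initial shape is close to a disk, the myosin density may be far from uniform, and no symmetry is assumed. We prove that if the total myosin mass $M$ is less than $4\pi$ and adhesion is sufficiently weak, then the solution exists for all time and converges either to the radially symmetric steady state or to a single traveling wave. For $M>M_*\approx3.39\pi$, generic solutions converge to traveling waves whose speed is bounded away from zero. The underlying uniform bounds fail for $M>4\pi$. The key step is a symmetry and multiplicity theorem for the Neumann mean field equation in a disk.
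\end{abstract}

\section{Introduction}

A keratocyte placed on a flat substrate usually does one of two things. It stays round and does not move, or it polarizes and glides with constant shape and velocity \cite{Ker,Bar}. In a moving cell the myosin motors gather at the rear, and a strong transient stimulus can switch a resting cell fragment into this state \cite{Ver}. A model of motility should therefore do more than possess steady states and traveling waves. It should drive a strongly perturbed cell to one of them, and it should tell which one.

A minimal one-dimensional model of motion by myosin contraction was proposed in \cite{RPT}. Its two-dimensional version, due to Berlyand and Rybalko \cite{BR}, couples a Keller-Segel system with Hele-Shaw conditions on the free boundary. They proved nonlinear stability of resting cells under small symmetric perturbations, and bifurcation of traveling waves (see \cite{BFR} for an earlier model). The spectrum of slow waves was analyzed in \cite{RB,SRB}, and the type of the bifurcation for nonlinear diffusion in \cite{BKL}. In one dimension, nonlinear stability of resting and moving cells was studied in \cite{BST}.

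These works describe a neighborhood of a steady state or of a traveling wave. As far as we know, there is no result on the long time behavior of large solutions of the two-dimensional problem. Several things could go wrong. Myosin may collapse, as in the Keller-Segel system. No Lyapunov function is known \cite{BR}, so the cell may oscillate. It may also keep turning, as happens in simulations of a related model \cite{Nic}.

Our goal is to exclude all of this when the adhesion coefficient $\zeta$ is small. The surface tension and the stiffness of the cell are fixed, and the boundary remains free. The main result, Theorem \ref{main}, concerns nearly circular cells with total myosin mass $M<4\pi$ and initial density in an arbitrarily large ball of $L^2$. It states the following.
\begin{itemize}
\item Every solution is global. Its shape, density and velocity vector converge to those of the resting cell or of one traveling wave.
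\item If $M\le 8\pi/3$, the cell always comes to rest.
\item If $M>M_*\approx3.39\pi$, then for all initial data outside a meager set the cell ends up in steady motion, with speed of order one and myosin at the rear.
\end{itemize}
The waves obtained in this way need not be close to a bifurcation point. The regime is complementary to that of \cite{BR}, where $\zeta$ exceeds the myosin density.

The proof starts from the singular limit $\zeta\to0$. In conformal coordinates (cf.\ \cite{CP}) the shape becomes a fast variable, and the myosin obeys a Keller-Segel system in a disk, which is a gradient flow. A variational structure at vanishing friction was found earlier, for a rigid one-dimensional cell, in \cite{CR}. The limit alone does not determine the behavior as $t\to\infty$. Its steady states form circles and may be degenerate, so a small non-gradient perturbation could produce rotation or oscillations. We rule this out by showing that for $M<4\pi$ every nonconstant steady state of the limit problem has exactly one axis of symmetry, and at most one neutral direction besides rotation. Earlier rigidity results for such Neumann problems give constancy of solutions for small mass or under symmetry assumptions \cite{Lu,HL,WWY}. Our argument uses the sphere covering inequality of Gui and Moradifam \cite{GM} in the singular form of \cite{BGJM}. We apply it after doubling the disk, and the curvature of the seam produces exactly the threshold $4\pi$. Convergence then follows from invariant cones, in the spirit of the results of \cite{HR,BP} on equilibria with one neutral direction.

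Section \ref{s:model} recalls the model. Section \ref{s:steady} treats the steady states of the limit problem. In Section \ref{s:limit} we reduce the free boundary problem to the disk and justify the limit in the $C^1$ sense. Section \ref{s:main} contains the main theorem, and shows that its uniform bounds fail for $M>4\pi$. The covering inequality is proved in the Appendix.

\section{The model}\label{s:model}

The cell occupies a domain $\Omega(t)\subset\mathbb R^2=\mathbb C$. The actin gel moves with velocity $\nabla\phi$, and $m\ge0$ is the density of myosin. The model of \cite{BR} reads
\begin{gather}
\Delta\phi+m=\zeta\phi+p_{\rm eff}(|\Omega(t)|),\qquad \partial_tm=\Delta m-\dv(m\nabla\phi)\quad\text{in }\Omega(t),\label{model1}\\
\zeta\phi=-\gamma\kappa,\qquad V_\nu=\partial_\nu\phi,\qquad\partial_\nu m=0\quad\text{on }\partial\Omega(t).\label{model2}
\end{gather}
Here $\kappa$ and $V_\nu$ are the curvature and the normal velocity of the boundary, $\zeta>0$ is the adhesion coefficient, $\gamma>0$ is the surface tension, and $p_{\rm eff}(A)=p_{\rm h}-k_{\rm e}A$ with $p_{\rm h},k_{\rm e}>0$. The mass $M=\int_{\Omega(t)}m$ is conserved.

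A disk of radius $R$ with constant density is a steady state if and only if its mass equals
\[
Q(R):=\pi R^2p_{\rm eff}(\pi R^2)-\pi\gamma R.
\]
Throughout we fix $\gamma,p_{\rm h},k_{\rm e}$ and $M$ with $0<M<\max Q$. (For large $p_{\rm h}$ this allows every $M\le4\pi$.) Then $Q(R)=M$ has two positive roots $R_-<R_*$, and $Q'(R_*)<0$. The last inequality is the stiffness condition in the nonlinear stability theorem of \cite{BR}. We call the disk of radius $R_*$ with constant density the \emph{resting cell}.

Let $B$ be the unit disk, with coordinates $z=x+iy=re^{i\varphi}$, and let $B^+=B\cap\{y>0\}$. We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(B)$ and $H^s(\partial B)$. Let $\Pi$ be the projection onto the Fourier modes $|k|\ge2$, let $H^s_\perp=\Pi H^s(\partial B)$, and let $|D|$ be the Fourier multiplier $|k|$. We describe the cell by a conformal map,
\begin{equation}\label{conf}
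\Omega=f(B),\qquad f(z)=X+R\int_0^ze^{h(z')}dz',\qquad h(0)=h'(0)=0 .
\end{equation}
The holomorphic function $h$ is determined by $\rho:=\Re h|_{\partial B}\in H^{3/2}_\perp$. If $|\rho|_{3/2}$ is small, then $\Re f'>0$ and $f$ is injective on $\overline B$. Every domain that is $C^3$-close to a disk has this form with small $|\rho|_{3/2}$: take for $X$ a maximum point of the conformal radius. Put
\[
j=|e^h|^2,\qquad n=R^2j\,(m\circ f),\qquad\text{so that }\int_Bn=M .
\]

\begin{rem}
We regard $U=(n,R,\rho)\in L^2(B)\times\mathbb R\times H^{3/2}_\perp$ as the state of the cell and $X$ as its position. The evolution of $U$ does not involve $X$. It commutes with the rotations $O_\alpha$ and with the reflection $\sigma:y\mapsto-y$, acting on $n$ and $\rho$. The words even and odd refer to $\sigma$. If $U$ does not depend on time, then $\dot X$ is a constant $V$, and the solution is a steady state $(V=0)$ or a traveling wave $(V\ne0)$.
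\end{rem}

\section{Steady states of the limit problem}\label{s:steady}

Let $Nn$ be the solution with zero mean of $-\Delta v=n-\frac1\pi\int_Bn$ in $B$, $\partial_rv=0$ on $\partial B$. The limit problem for $\zeta\to0$ will be the Keller-Segel system in the form of \cite{JL},
\begin{equation}\label{KS}
\partial_\tau n=\dv(\nabla n-n\nabla Nn)\quad\text{in }B,\qquad\partial_rn=0\quad\text{on }\partial B .
\end{equation}
We recall its classical theory (cf.\ \cite{BHN,NSY}). For $0\le n(0)\in L^2(B)$ of mass $M$ there is a unique local solution $S(\tau)n(0)$ in
\[
W_T=L^2(0,T;H^1(B))\cap H^1(0,T;H^1(B)')\subset C([0,T];L^2(B)).
\]
It is smooth and positive for $\tau>0$, and it continues as long as $\|n\|_0$ is bounded. The free energy
\[
\mathcal F(n)=\int_Bn\log n-\frac12\int_Bn\,Nn
\]
decreases strictly unless $n$ is a steady state.

Let $M<4\pi$. For $v$ with zero mean we have $\log\int_Be^v\le\frac1{8\pi}\|\nabla v\|_0^2+C$ by \cite{CY}. Taking $v=\frac{4\pi}MNn$ and using Jensen's inequality, we get $\mathcal F(n)\ge(1-\frac M{4\pi})\int n\log n-C$. Next combine $\frac d{d\tau}\|n\|_0^2+2\|\nabla n\|_0^2\le\int n^3$ with the inequality $\int n^3\le\ve\|n\|_1^2\int n|\log n|+C_\ve M$ of \cite{BHN}. This gives
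\begin{equation}\label{KSbound}
\frac d{d\tau}\|n\|_0^2+\|n\|_1^2\le C_1(\mathcal F_0)\qquad\text{whenever }\mathcal F(n(0))\le\mathcal F_0 .
\end{equation}
So solutions are global, and for $\tau>0$ the map $S(\tau)$ is continuous and takes bounded sets of $L^2$ to precompact ones.

The kernel of $N$ is $-\frac1{2\pi}\log\bigl(|z-z'||1-z\bar z'|\bigr)+\frac1{4\pi}(|z|^2+|z'|^2)+{\rm const}$. By symmetrization, every smooth vector field $Z$ tangent to $\partial B$ satisfies
\begin{gather}
\int_B(n\nabla Nn-\nabla n)\cdot Z=\int_Bn\dv Z+\frac1{4\pi}\iint n(z)n(z')\Re S_Z(z,z'),\label{virial}\\
S_Z=-\frac{Z(z)-Z(z')}{z-z'}+\frac{Z(z)\bar z'+z\overline{Z(z')}}{1-z\bar z'}+\bar zZ(z)+\bar z'Z(z').\notag
\end{gather}

The steady states of \eqref{KS} are the functions $n=e^w$, where $w$ solves the mean field equation
\begin{equation}\label{MF}
-\Delta w=e^w-M/\pi\quad\text{in }B,\qquad\partial_rw=0\quad\text{on }\partial B .
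\end{equation}
Let $L_w=-\Delta-e^w$, with the Neumann condition. Let $k_1\approx1.841$ be the first positive zero of $J_1'$, where $J_1$ is the Bessel function, and set
\[
M_*=\pi k_1^2\approx3.39\pi .
\]
The only Neumann eigenvalue of $-\Delta$ in $(0,4]$ is $k_1^2$. Its eigenfunctions are $J_1(k_1r)\cos\varphi$ and $J_1(k_1r)\sin\varphi$.

\begin{thm}\label{thm:MF}
(Structure of steady states.) Let $0<M<4\pi$.
\begin{itemize}
\item[(i)] After a rotation, a nonconstant solution $w$ of \eqref{MF} is even and satisfies $\partial_\varphi w<0$ in $B^+$. In particular $\int_Bxe^w>0$. Such a solution can exist only if $M>8\pi/3$.
\item[(ii)] For $w$ as in (i), the operator $L_w$ is nonnegative on odd functions, and its odd kernel is spanned by $\partial_\varphi w$.
\item[(iii)] For every even solution $w$, a nonzero even element of $\ker L_w$ does not vanish at $z=1$. Hence the even kernel has dimension at most one.
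\item[(iv)] For every $\mathcal F_0$ there are, up to rotations, only finitely many solutions with $\mathcal F(e^w)\le\mathcal F_0$.
\end{itemize}
\end{thm}

\begin{proof}
We use two classical facts. First, since $-\Delta w\le e^w$ and $\int_Be^w<4\pi$, Bandle's eigenvalue bound \cite{Ba,Su} gives
\begin{equation}\label{bandle}
\int_B|\nabla v|^2>\int_Be^wv^2\qquad\text{for }0\ne v\in H^1_0(B).
\end{equation}
Second, let $d\not\equiv0$ be a $C^1$ solution of $-\Delta d=cd$ with locally bounded $c$. Then the points where $d=|\nabla d|=0$ are isolated, and at each of them an even number, at least four, of nodal arcs meet \cite{HW}.

(i) Extend $w$ to the plane by
\begin{equation}\label{double}
\hat w(z)=w(z)\ \text{ for }|z|\le1,\qquad\hat w(z)=w(1/\bar z)-4\log|z|\ \text{ for }|z|>1 .
\end{equation}
Then $\int_{\mathbb C}e^{\hat w}=2M$. We claim that
\begin{equation}\label{claim}
\text{if $\partial_yw=0$ at some point of $[-1,1]$, then $w$ is even.}
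\end{equation}
Suppose that $d=\hat w-\hat w\circ\sigma\not\equiv0$. This function is odd, invariant under $z\mapsto1/\bar z$, of class $C^1$, and it solves $-\Delta d=e^{\hat w}-e^{\hat w\circ\sigma}=cd$. Its zero set on the Riemann sphere is therefore a finite graph whose vertices have even degree. Let $\Gamma$ be the component of this graph that contains the real axis. By assumption $\nabla d$ vanishes somewhere on the axis, so $\Gamma$ has an edge in the upper half-plane. Since all degrees are even, this edge lies on a cycle. Hence the upper half-plane contains two distinct components $G_1,G_2$ of the complement of $\Gamma$. They are simply connected because $\Gamma$ is connected. Their intersections with $\partial B$ have total length at most $\pi$. Proposition \ref{prop:cover} now gives
\[
2M\ge\sum_{i=1,2}\int_{G_i}\bigl(e^{\hat w}+e^{\hat w\circ\sigma}\bigr)\ge16\pi-8\pi .
\]
This contradicts $M<4\pi$ and proves \eqref{claim}. The same statement holds for every diameter.

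If $\nabla w(0)=0$, then by \eqref{claim} every diameter is an axis of symmetry, and $w$ is radial. Then $\partial_xw$ and $\partial_yw$ belong to $H_0^1(B)$ and solve $-\Delta v=e^wv$, so $w$ is constant by \eqref{bandle}. A nonconstant $w$ thus has $\nabla w(0)\ne0$, and so it has at most one axis of symmetry. On the other hand, by \eqref{claim}, every point $z\ne0$ of $\overline B$ where $\partial_\varphi w=0$ lies on an axis of symmetry. Such points exist. So there is exactly one axis, and $\partial_\varphi w\ne0$ off it. After a rotation, $w$ is even and $\partial_\varphi w<0$ in $B^+$.

It follows that $\int_{-\pi}^\pi e^w\cos\varphi\,d\varphi>0$ for $0<r<1$. Take $Z=z^2-1$ in \eqref{virial}. Then $\dv Z=4x$ and $\Re S_Z=x(|z|^2-3)+x'(|z'|^2-3)$, where $x'=\Re z'$. The left-hand side vanishes for $n=e^w$, so
\[
\int_Bxe^w\Bigl(4-\frac M{2\pi}(3-r^2)\Bigr)=0 .
\]
For $M\le8\pi/3$ the bracket is positive for $r>0$, which is impossible.

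(ii) The function $-\partial_\varphi w$ is positive in $B^+$, vanishes on the diameter, satisfies the Neumann condition on the semicircle, and solves $-\Delta v=e^wv$. It is therefore the ground state of this mixed problem, with eigenvalue zero.

(iii) For constant $w$ this follows from the list of Neumann eigenfunctions above. Let $w$ be nonconstant, and let $v\not\equiv0$ be even with $L_wv=0$ and $v(1)=0$. Then $\nabla v(1)=0$. Extend $v$ by $v(1/\bar z)=v(z)$. At least four nodal arcs meet at $z=1$. The function $v$ is analytic in $\overline B$, and its normal derivative vanishes on the diameter and on the circle, so it has only finitely many zeros on these curves. By symmetry, one of the arcs enters $B^+$. We follow the nodal graph from there until the path closes up or reaches $\partial B^+$. This yields a nonempty open set $G\subsetneq B^+$ whose boundary consists of zeros of $v$ and possibly either a part of the diameter or a part of the semicircle, but not both.

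If $\partial G$ contains no arc of the semicircle, then $v\mathbf 1_{G\cup\sigma G}\in H^1_0(B)$ violates \eqref{bandle}. Otherwise $v\mathbf 1_G$ is admissible for the mixed problem in (ii), and the quadratic form of $L_w$ vanishes on it. Then it is a nonzero multiple of $\partial_\varphi w$. This is impossible, since $\partial_\varphi w$ has no zeros in $B^+$.

(iv) By (i) it suffices to count even solutions. By \eqref{KSbound} and elliptic regularity, those with $\mathcal F(e^w)\le\mathcal F_0$ form a compact set $\Sigma\subset C^{2,\alpha}(\overline B)$. By (iii) and the analytic Lyapunov-Schmidt reduction, near a non-isolated point of $\Sigma$ the even solutions are the zeros of an analytic function on a regular curve. These zeros accumulate, so they fill the curve. The energy is constant along a curve of steady states, so the curve lies in $\Sigma$. If $\Sigma$ were infinite, its non-isolated points would form a nonempty compact set, and $w\mapsto w(1)$ would attain its maximum on this set. At the maximum point, the tangent to the curve is an even element of $\ker L_w$ vanishing at $z=1$. This contradicts (iii).
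\end{proof}

The linearization of \eqref{KS} at $n=e^w$ acts on functions $\mu$ with zero mean by
\[
\mathcal A\mu=\dv\bigl(e^w\nabla(e^{-w}\mu-N\mu)\bigr).
\]

\begin{cor}\label{cor:spec}
Let $M<4\pi$ and let $w$ be an even solution of \eqref{MF}. The spectrum of $\mathcal A$ consists of real semisimple eigenvalues tending to $-\infty$. The even kernel of $\mathcal A$ has dimension at most one.
\begin{itemize}
\item[(i)] If $w$ is nonconstant, then $\mathcal A$ has no positive eigenvalue on odd functions, and its odd kernel is spanned by $\partial_\varphi e^w$.
\item[(ii)] If $w$ is constant, then $\mathcal A$ has a positive eigenvalue if and only if $M>M_*$. Its kernel is trivial for $M\ne M_*$. For $M=M_*$ it is spanned by $J_1(k_1r)\cos\varphi$ and $J_1(k_1r)\sin\varphi$.
\end{itemize}
\end{cor}

\begin{proof}
The operator $\mathcal A$ has compact resolvent. It is self-adjoint for the scalar product defined by the inverse of $-\dv(e^w\nabla\,\cdot)$, and its quadratic form is $\int\mu N\mu-\int e^{-w}\mu^2$. Its kernel is $e^w\ker L_w$. If $w$ is nonconstant and $\mu$ is odd, then Theorem \ref{thm:MF}(ii) gives, with suprema over odd $v$,
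\[
\int\mu N\mu=\sup_v\int(2\mu v-|\nabla v|^2)\le\sup_v\int(2\mu v-e^wv^2)=\int e^{-w}\mu^2 .
\]
For constant $w$ we have $\mathcal A=\Delta+M/\pi$.
\end{proof}

\section{Reduction to the disk and the weak adhesion limit}\label{s:limit}

In this section $M$ may exceed $4\pi$. Fix compact intervals $I\subset I_1\subset I_2\subset(R_-,\infty)$, each contained in the interior of the next, with $R_*$ in the interior of $I_1$. Constants denoted by $c,C$ do not depend on $\zeta$.

Introduce the time $\tau$ by $d\tau=dt/R^2$, and put $\psi=\phi\circ f+\gamma/(\zeta R)$. Since $\kappa=R^{-1}e^{-\rho}(1+|D|\rho)$, the function $\psi$ solves
\begin{equation}\label{psi}
\begin{aligned}
\Delta\psi+n&=R^2j\Bigl(\zeta\psi+p_{\rm eff}\bigl(R^2{\textstyle\int_Bj}\bigr)-\frac\gamma R\Bigr)&&\text{in }B,\\
\psi&=-\frac\gamma{\zeta R}\bigl(e^{-\rho}(1+|D|\rho)-1\bigr)&&\text{on }\partial B .
\end{aligned}
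\end{equation}
Let $Y=\partial_\tau f/f'=\sum_{k\ge0}Y_kz^k$. The kinematic condition says that on $\partial B$
\[
\Re(\bar zY)=q:=j^{-1}\partial_r\psi=\sum_kq_ke^{ik\varphi}.
\]
Moreover $\partial_\tau(\log R+h)=Y'+Yh'$. Writing $h=h_2z^2+\cdots$ and using the normalization \eqref{conf}, we find
\begin{equation}\label{Y}
Y_1=q_0,\qquad Y_2=-h_2Y_0,\qquad\overline{Y_0}+Y_2=2q_1,\qquad Y_{k+1}=2q_k\quad(k\ge2).
\end{equation}
These relations determine $Y$ when $|h_2|<1$. Problem \eqref{model1}--\eqref{model2} becomes
\begin{equation}\label{sys0}
\begin{gathered}
\partial_\tau n=\dv\bigl(\nabla(n/j)-n(j^{-1}\nabla\psi-Y)\bigr),\\
\partial_\tau R=Rq_0,\qquad\partial_\tau\rho=(|D|+1)\Pi q+\Pi\Re(Yh'),\qquad\partial_\tau X=RY_0 .
\end{gathered}
\end{equation}
Equations for $n$ are understood in the weak sense with test functions from $H^1(B)$, which includes the no-flux condition.

To isolate the principal part, put $\mathcal P=|D|(|D|^2-1)$ and $g(R)=R(Q(R)-M)/(2\pi)$. Define the real function $\mathcal Bn=\Pi\mathcal Bn$ on $\partial B$ and the vector field $\mathcal C\chi$ in $B$ by
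\[
(\mathcal Bn)_k=-\frac{k+1}{2\pi}\int_Bn\bar z^k\quad(k\ge2),\qquad\mathcal C\chi=2\sum_{k\ge2}\frac{\bar\chi_k\bar z^{k-1}-\chi_kz^{k+1}}{k+1}.
\]
Note that $\mathcal Bn=(|D|+1)\Pi\partial_rv$, where $-\Delta v=n$ and $v|_{\partial B}=0$. Hence $\mathcal B$ is bounded from $H^{1/2}(B)$ to $H^0_\perp$ and, by duality, from $H^1(B)'$ to $H^{-3/2}_\perp$. By the Cauchy-Schwarz inequality, $\|\mathcal C\chi\|_{L^\infty}\le C|\chi|_0$.

\begin{lem}\label{lem:struct}
There is $\delta_0>0$ such that for $\zeta\le\delta_0$, $|\rho|_{3/2}\le3\delta_0$ and $R\in I_2$, system \eqref{sys0} has the form
\begin{equation}\label{sys}
\begin{gathered}
\partial_\tau n=\dv(\nabla n-n\nabla Nn-n\,\mathcal C\chi+F_1),\qquad\partial_\tau R=g(R)+F_2,\\
\partial_\tau\rho=\chi+F_3,\qquad\partial_\tau X=-\frac R\pi\int_Bzn+F_4,\qquad\chi:=\mathcal Bn-\frac\gamma{\zeta R}\mathcal P\rho .
\end{gathered}
\end{equation}
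With $\omega=\zeta+|\rho|_{3/2}$ and $\Theta=1+\|n\|_{1/2}+\zeta^{-1}|\rho|_3$, the remainders satisfy
\begin{equation}\label{rem}
\|F_1\|_0\le C\omega(\|n\|_1+\Theta\|n\|_0),\qquad|F_2|+|F_3|_0+|F_4|\le C\omega\Theta .
\end{equation}
They extend holomorphically, with the same bounds, to complex-valued $n$, $\rho$ and to $R$ in a fixed complex neighborhood of $I_2$.
\end{lem}

\begin{proof}
Let $\psi^0$ solve $\Delta\psi^0=Q(R)/\pi-n$ in $B$, with $\psi^0=-\frac\gamma{\zeta R}(|D|-1)\rho$ on $\partial B$. Then $\|\psi^0\|_{5/2}\le C\Theta$. The product estimate and interpolation give
\[
\bigl|(e^{-\rho}-1)|D|\rho+e^{-\rho}-1+\rho\bigr|_2\le C\bigl(|\rho|_{3/2}|\rho|_3+|\rho|_2^2\bigr)\le C|\rho|_{3/2}|\rho|_3 .
\]
Also $\|j^{\pm1}-1\|_2\le C|\rho|_{3/2}$, and $H^2(B)$ multiplies $H^s(B)$ for $0\le s\le2$. Subtracting the problem for $\psi^0$ from \eqref{psi}, we obtain $\|\psi-\psi^0\|_{5/2}\le C\omega\Theta$.

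Let $q^0=\partial_r\psi^0$, and let $Y^0$ be given by \eqref{Y} with $q^0$ in place of $q$ and with $h_2=0$. Then
\[
|q-q^0|_1+\|Y-Y^0\|_{L^\infty}+\|j^{-1}\nabla\psi-\nabla\psi^0\|_{L^\infty}+|Yh'|_0\le C\omega\Theta .
\]
Green's formula with the test functions $\bar z^k$ yields
\[
2\pi q_0^0=Q(R)-M,\qquad2\pi q^0_1=-\int_Bn\bar z,\qquad(|D|+1)\Pi q^0=\chi .
\]
Finally, $\psi^0=Nn+q_0^0|z|^2/2+2\Re\sum_{k\ge1}q^0_kz^k/k+{\rm const}$, so $\nabla\psi^0-Y^0=\nabla Nn+\mathcal C\chi$. This proves \eqref{sys} and \eqref{rem}.

Regard $h$ and $Y$ as pairs of real functions. Then all the maps above are built from bounded linear maps, products, exponentials and Neumann series. The same estimates therefore apply to their complexifications.
\end{proof}

We seek solutions in the space $\mathbb E_T$ of triples with $n\in W_T$, $R\in H^1(0,T)$ and
\[
[\rho]:=\zeta^{-1}\|\rho\|_{L^2(0,T;H^3)}+\|\partial_\tau\rho\|_{L^2(0,T;L^2)}+\zeta^{-1/2}\sup_\tau|\rho|_{3/2}<\infty .
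\]
Suppose that $\partial_\tau\rho+\frac\gamma{\zeta R}\mathcal P\rho=F$, where $R(\tau)$ lies in a small complex neighborhood of $I_2$. Testing with $\mathcal P\bar\rho$ gives
\begin{equation}\label{maxreg}
[\rho]\le C\bigl(\zeta^{-1/2}|\rho(0)|_{3/2}+\|F\|_{L^2L^2}\bigr),\qquad|\rho(\tau)|_{3/2}\le Ce^{-c\tau/\zeta}|\rho(0)|_{3/2}+C\zeta^{1/2}\|F\|_{L^2L^2}.
\end{equation}

\begin{lem}\label{lem:lwp}
(Local theory.) Let $\delta_0$ be sufficiently small, and let $\zeta\le\delta_0$. In the set of states with $\int n=M$, $R\in\operatorname{int}I_2$ and $|\rho|_{3/2}<\delta_0$, system \eqref{sys} defines a local semiflow $\Phi^\tau$, with solutions unique in $\mathbb E_T$. A solution continues as long as its norm in $\mathbb E_T$ is bounded and it stays away from the boundary of this set. Moreover:
\begin{itemize}
\item[(i)] The solution in $\mathbb E_T$ depends analytically on $U(0)$, and $\Phi^\tau U(0)$ is jointly real analytic in $(\tau,U(0))$ for $\tau>0$.
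\item[(ii)] The solution is smooth for $\tau>0$, with $C^k$ bounds that are locally uniform in $(\tau,U(0))$.
\item[(iii)] For $v=m$ and for $v=\min(m,0)$,
\begin{equation}\label{mL2}
\frac d{dt}\int_{\Omega(t)}v^2+\int_{\Omega(t)}|\nabla v|^2\le C(1+\|n\|_0^2)\int_{\Omega(t)}v^2 .
\end{equation}
If $n(0)\ge0$, then $n>0$ in $\overline B$ for $\tau>0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{rem} and Cauchy's estimates, the derivatives in a direction $(n',R',\rho')$ satisfy
\begin{align*}
|F_2'|+|F_3'|_0&\le C\omega\bigl(\|n'\|_{1/2}+\zeta^{-1}|\rho'|_3\bigr)+C\Theta\bigl(|R'|+|\rho'|_{3/2}\bigr),\\
\|F_1'\|_0&\le C\omega\|n'\|_1+C\|n\|_0\bigl(\|n'\|_{1/2}+\zeta^{-1}|\rho'|_3\bigr)\\
&\quad+C\bigl(\|n\|_1+\Theta(1+\|n\|_0)\bigr)\bigl(\|n'\|_0+|R'|+|\rho'|_{3/2}\bigr).
\end{align*}
The derivatives of $n\nabla Nn$ and $n\,\mathcal C\chi$ obey the second bound as well.

Fix $\zeta$, and regard the system as a perturbation of
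\[
\partial_\tau n=\Delta n,\qquad\partial_\tau R=0,\qquad\partial_\tau\rho=-\frac\gamma{\zeta R(0)}\mathcal P\rho .
\]
Consider a small ball in $\mathbb E_T$ around the solution of this linear system, and variations that vanish at $\tau=0$. There are three kinds of terms.
\begin{itemize}
\item The terms $C\omega\|n'\|_1$ in the first equation and $C\omega\zeta^{-1}|\rho'|_3$ in the third are small if $\delta_0$ is small, uniformly in $\zeta$ and $n$.
\item The terms with $|\rho'|_3$ in the first two equations are off-diagonal. They become small if $[\rho']$ is given a large weight in the norm.
\item All other terms carry a factor $T^{1/4}$, $\sup|R-R(0)|$, or the $L^2(0,T)$ norm of $\|n\|_1+\Theta$. They are small if $T$ and the ball are small.
\end{itemize}
The contraction principle gives existence and uniqueness. The continuation criterion follows because functions in $\mathbb E_T$ are continuous up to $\tau=T$ with values in the phase space. The same estimates show that the linearization along any solution is invertible on short time intervals, and hence on $[0,T]$.

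For (i) and (ii) we use Angenent's parameter trick \cite{An}. Write the system as $\partial_\tau U=\mathcal N(U)$. The function $O_{\alpha\tau}U(\lambda\tau)$ solves $\partial_\tau U=\lambda\mathcal N(U)-\alpha\partial_\varphi U$. By the implicit function theorem, it depends analytically in $\mathbb E_T$ on $(\lambda,\alpha,U(0))$ for $(\lambda,\alpha)$ near $(1,0)$. This gives (i). It also shows that, for $\tau>0$, the function $\rho$ is smooth in $(\tau,\varphi)$ and all $\tau$-derivatives of $n$ lie in $H^1(B)$. Elliptic regularity for \eqref{psi} and for the Neumann problem for $n/j$ in \eqref{sys0}, applied alternately, gives (ii).

For (iii), equations \eqref{model1}--\eqref{model2} imply
\[
\frac d{dt}\int v^2=-2\int|\nabla v|^2-\int v^2\Delta\phi .
\]
The $H^1$ estimate for \eqref{psi} gives $\zeta\|\psi\|_1\le C(1+\|n\|_0)$, so $\|\Delta\phi\|_{L^2}\le C(1+\|n\|_0)$. Now \eqref{mL2} follows from Ladyzhenskaya's inequality. It shows that $m$ stays nonnegative. Strict positivity follows from the strong maximum principle and Hopf's lemma.
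\end{proof}

Initially the gel velocity can be of order $1/\zeta$. The next lemma shows that the shape relaxes before the myosin can concentrate.

\begin{lem}\label{lem:layer}
(Initial layer.) There is $\delta>0$ with the following property. Let $K>0$, $\|n(0)\|_0\le K$, $R(0)\in I$ and $|\rho(0)|_{3/2}\le\delta$. If $\zeta$ is small, depending on $K$, then the solution exists on $[0,\zeta^{1/2}]$ and satisfies $\|n\|_0\le C(1+K)$ there. At $\tau=\zeta^{1/2}$ we have $R\in I_1$ and $|\rho|_{3/2}\le\zeta^{2/3}$.
\end{lem}

\begin{proof}
We estimate the solution on the part of $[0,\zeta^{1/2}]$ where it exists. By \eqref{mL2}, for small $\zeta$ we have $\|n\|_0\le C(1+K)$ and $\int\|n\|_1^2d\tau\le C_K$. Take the $H^{3/2}$ scalar product of the equation for $\rho$ with $\rho$. By \eqref{rem}, if $\delta_0$ is small,
\[
\frac d{d\tau}|\rho|_{3/2}^2+\frac c\zeta|\rho|_3^2\le C\zeta\bigl(1+\|n\|_{1/2}^2\bigr)\le C_K\zeta(1+\|n\|_1).
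\]
Hence
\[
\zeta^{-1}\int|\rho|_3^2\,d\tau\le C\delta^2+C_K\zeta,\qquad|\rho(\tau)|^2_{3/2}\le\delta^2e^{-c\tau/\zeta}+C_K\zeta^{3/2}.
\]
It follows that $|R(\tau)-R(0)|\le C\int(1+\omega\Theta)\,d\tau\le C\delta^2+o(1)$ as $\zeta\to0$. For small $\delta$ the solution thus keeps $R\in I_1$ and $|\rho|_{3/2}\le\delta_0/2$. The equations bound its time derivatives, so it continues up to $\tau=\zeta^{1/2}$. At that time $|\rho|_{3/2}\le C_K\zeta^{3/4}$.
\end{proof}

From now on we use the rescaled state
\[
u=(n,R,\varrho),\qquad\varrho=\zeta^{-2/3}\rho,
\]
and measure distances in the norm $\|n\|_0+|R|+|\varrho|_{3/2}$. All states satisfy $\int n=M$. We denote by $(n^0,R^0,X^0)$ the solution of \eqref{KS} and of
\[
\partial_\tau R^0=g(R^0),\qquad\partial_\tau X^0=-\frac{R^0}\pi\int_Bzn^0
\]
with the same initial values as $(n,R,X)$. Note that $(R-R_*)g(R)<0$ on $I_2\setminus\{R_*\}$ and $g'(R_*)<0$.

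\begin{prop}\label{prop:limit}
(Weak adhesion limit.) Given $T,K>0$, let $\mathcal S$ be the set of states with $n\ge0$, $R\in I_1$ and $|\varrho|_{3/2}\le1$ such that $\|S(\tau)n\|_0\le K$ for $0\le\tau\le T$. There is $r_0>0$ such that, for small $\zeta$ and all complex initial states within distance $r_0$ of $\mathcal S$, both \eqref{sys} and the limit problem have solutions on $[0,T]$. These solutions are uniformly bounded and holomorphic in the initial state, and
\begin{equation}\label{close}
\|n-n^0\|_0+|R-R^0|+|X-X^0|\le C\zeta^{1/6},\qquad|\varrho(\tau)|_{3/2}\le Ce^{-c\tau/\zeta}|\varrho(0)|_{3/2}+C\zeta^{1/3}.
\end{equation}
\end{prop}

\begin{proof}
Subtract the quasistatic shape by setting
\[
\eta=\rho-\zeta P,\qquad P=\gamma^{-1}R\,\mathcal P^{-1}\mathcal Bn .
\]
Then $\chi=-\frac\gamma{\zeta R}\mathcal P\eta$, and the system becomes
\begin{equation}\label{syseta}
\begin{aligned}
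\partial_\tau n-\dv\Bigl(\nabla n-n\nabla Nn+\frac\gamma{\zeta R}n\,\mathcal C\mathcal P\eta\Bigr)&=\dv F_1,\\
\partial_\tau R-g(R)&=F_2,\\
\partial_\tau\eta+\frac\gamma{\zeta R}\mathcal P\eta&=F_3-\zeta\partial_\tau P .
\end{aligned}
\end{equation}
Let $(n,R,\eta)$ range over a bounded set in the complexification of $\mathbb E_T$, with $R$ near $I_1$. By the mapping properties of $\mathcal B$, the function $P$ is bounded in $L^2H^3\cap H^1H^{3/2}$. Hence $[\rho]\le C$, $\omega\le C\zeta^{1/2}$ and $\|\Theta\|_{L^2(0,T)}\le C$. By \eqref{rem}, the right-hand sides of \eqref{syseta} are $O(\zeta^{1/2})$ in $L^2\bigl(0,T;H^1(B)'\times\mathbb C\times L^2\bigr)$. By Cauchy's estimates the same holds for their derivatives. The initial value satisfies $\zeta^{-1/2}|\eta(0)|_{3/2}\le C\zeta^{1/6}$.

If these right-hand sides and $\eta(0)$ are replaced by zero, the solution is $(n^0,R^0,0)$. For an initial state in $\mathcal S$ it is bounded in $\mathbb E_T$. The linearization of the left-hand side at this solution is triangular. One solves first for $\eta'$ by \eqref{maxreg}, then for $R'$, and then for $n'$ by the energy estimate and Gronwall's lemma, using
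\[
\|n'\nabla Nn^0+n^0\nabla Nn'\|_0\le C\|n^0\|_1\|n'\|_0 .
\]
So the inverse is bounded uniformly in $\zeta$ and in the initial state. The second derivatives of the left-hand side are uniformly bounded as well.

The contraction principle, in a ball of fixed radius around $(n^0,R^0,0)$, now solves both the truncated and the full problem for initial states within a fixed distance $r_0$. The two solutions are holomorphic in the data and differ by $O(\zeta^{1/6})$ in $\mathbb E_T$. Integrating the equation for $X$ completes the first bound in \eqref{close}. The second follows from $|\zeta P|_{3/2}\le C\zeta$ and the second estimate in \eqref{maxreg}, applied to $\eta$.
\end{proof}

Let $\Psi_\zeta$ be the time-one map $u(0)\mapsto u(1)$, and let $\Xi_\zeta(u)=X(1)-X(0)$. Put $\Psi_0(u)=(n^0(1),R^0(1),0)$ and $\Xi_0(u)=X^0(1)-X^0(0)$. Proposition \ref{prop:limit} with $T=1$ and Cauchy's estimates give
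\begin{equation}\label{C1}
\|\Psi_\zeta-\Psi_0\|_{C^1}+\|\Xi_\zeta-\Xi_0\|_{C^1}\le C\zeta^{1/6}\quad\text{in the $r_0/2$-neighborhood of }\mathcal S .
\end{equation}

\section{Convergence to steady states and traveling waves}\label{s:main}

Let $I\subset(R_-,\infty)$ be any nondegenerate compact interval, and let $\delta$ be given by Lemma \ref{lem:layer}. For $K>M/\sqrt\pi$ consider the set of initial data
\[
\mathcal D=\Bigl\{(n,R,\rho):\ n\ge0,\ \int_Bn=M,\ \|n\|_0\le K,\ R\in I,\ |\rho|_{3/2}\le\delta\Bigr\}.
\]
It is a complete metric space that does not depend on $\zeta$. The number $K$ is arbitrarily large, and $\delta$ does not depend on it.

\begin{thm}\label{main}
(Rest or steady motion.) Let $0<M<\min(4\pi,\max Q)$. For every $K$ there is $\zeta_0>0$ such that the following holds for $0<\zeta<\zeta_0$.
\begin{itemize}
\item[(i)] For all initial data in $\mathcal D$, problem \eqref{model1}--\eqref{model2} has a global solution, which is smooth for $t>0$. The norm $\|m(t)\|_{L^2(\Omega(t))}$ is bounded uniformly in $t$, $\zeta$ and the data.
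\item[(ii)] As $t\to\infty$, the state $(n,R,\rho)$ converges in every $C^k$ norm to a limit $(n_\infty,R_\infty,\rho_\infty)$, and $\dot X(t)$ converges to a vector $V$. If $V=0$, the limit is the resting cell. If $V\ne0$, it is a traveling wave with velocity $V$, symmetric about an axis parallel to $V$.
\item[(iii)] If $M\le8\pi/3$, the limit is always the resting cell.
\item[(iv)] If $M>M_*$, the data for which the limit is the resting cell form a meager subset of $\mathcal D$. For all other data $|V|\ge c$, where $c>0$ does not depend on $\zeta$.
\item[(v)] As $\zeta\to0$, uniformly in the data, the $L^2$ distance from $n_\infty$ to the steady states of \eqref{KS} tends to zero, and
\[
R_\infty\to R_*,\qquad|\rho_\infty|_{3/2}\le C\zeta,\qquad V=-\frac1{\pi R_*}\int_Bz\,n_\infty+o(1).
\]
\end{itemize}
\end{thm}

\begin{rem}
By (v) and Theorem \ref{thm:MF}(i), the limiting density of the waves in (iv) has its center of mass behind the center of the cell. On each circle $r={\rm const}$ it increases strictly from front to rear.
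\end{rem}

\begin{rem}
The number $\zeta_0$ depends on $M$ and $K$, and the theorem says nothing about strong adhesion. We do not prove that the traveling wave is unique up to rigid motions. For $8\pi/3<M\le M_*$ we prove the alternative in (ii), but do not decide which case occurs.
\end{rem}

\begin{proof}
Below $o(1)$ denotes quantities that tend to zero with $\zeta$, uniformly in the data.

\medskip\noindent\emph{Step 1: an invariant set.}
By Lemma \ref{lem:layer}, at time $\zeta^{1/2}$ we have $\|n\|_0\le K_0:=C(1+K)$, $R\in I_1$ and $|\varrho|_{3/2}\le1$. By Theorem \ref{thm:MF}(iv) we can choose a number $\mathcal F_0$ that exceeds $\mathcal F(n)$ for all such $n$ and is not the energy of a steady state. Choose $K_1\ge K_0$ with $K_1^2>C_1(\mathcal F_0)$, and put
\[
\mathcal V=\{u:\ n\ge0,\ \mathcal F(n)\le\mathcal F_0,\ \|n\|_0\le K_1,\ R\in I_1,\ |\varrho|_{3/2}\le1\}.
\]
By \eqref{KSbound}, Proposition \ref{prop:limit} applies on $\mathcal V$.

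On $\Psi_0(\mathcal V)$ the last four constraints hold with a uniform margin. For $\|n\|_0$ this follows from \eqref{KSbound}, and for $R$ from the sign of $g$. For $\mathcal F$, note that the states $S(1/2)n$ lie in a compact subset of $\{\mathcal F\le\mathcal F_0\}$, on which $\mathcal F\circ S(1/2)<\mathcal F_0$. The functional $\mathcal F$ is uniformly continuous on bounded sets of nonnegative functions in $L^2$. So \eqref{C1} and Lemma \ref{lem:lwp}(iii) give $\Psi_\zeta(\mathcal V)\subset\mathcal V$ for small $\zeta$. This proves (i). We write $u_k=u(\zeta^{1/2}+k)$, so that $u_{k+1}=\Psi_\zeta(u_k)$.

\medskip\noindent\emph{Step 2: localization.}
Let $\mathcal E\subset\mathcal V$ be the set of states $(e^w,R_*,0)$, where $w$ solves \eqref{MF} and $\mathcal F(e^w)\le\mathcal F_0$. By Theorem \ref{thm:MF}, its components are the resting cell $E_0$ and finitely many circles $\{O_\beta E\}$ with $E$ even. We claim that for every $\ve_1>0$, if $\zeta$ is small enough, then
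\begin{equation}\label{local}
\text{every orbit $u_k$ eventually stays within distance $\ve_1$ of one component of }\mathcal E .
\end{equation}

Put $\mathcal L(u)=\mathcal F(n)+|R-R_*|$. This functional does not increase under $\Psi_0$. For every $s>0$ there is $a(s)>0$ such that
\[
u\in\mathcal V,\quad\dist(\Psi_0u,\mathcal E)\ge s\qquad\Longrightarrow\qquad\mathcal L(\Psi_0u)\le\mathcal L(u)-a(s).
\]
Indeed, along a sequence violating this, the limit solutions at time $1/2$ would accumulate at a state whose $\mathcal L$ does not decrease. Such a state is steady, a contradiction.

Take $\ve_2\ll\ve_1$, and call $k$ a return time if $\dist(u_k,\mathcal E)\le2\ve_2$. By \eqref{C1}, we always have $\mathcal L(u_{k+1})\le\mathcal L(u_k)+o(1)$. If $k+1$ is not a return time, then $\mathcal L(u_{k+1})\le\mathcal L(u_k)-a(\ve_2)/2$. Since $\mathcal L$ is bounded below, there are infinitely many return times. For consecutive return times $k<k'$ we get $\mathcal L(u_{k'})\le\mathcal L(u_k)+o(1)$. If the orbit reaches distance $\ve_1$ from $\mathcal E$ in between, then $\mathcal L(u_{k'})\le\mathcal L(u_k)-a(\ve_1/2)/2$.

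At a return time, $\mathcal L$ is close to one of its finitely many values on $\mathcal E$. If $\ve_2$ and then $\zeta$ are small, this value never increases from one return time to the next, and it decreases strictly at each excursion to distance $\ve_1$. So there are finitely many such excursions. After the last one,
\begin{equation}\label{smallstep}
\|u_{k+1}-u_k\|\le C\ve_1+o(1),
\end{equation}
because $\Psi_0$ fixes $\mathcal E$. For small $\ve_1$ the orbit therefore cannot pass from one component to another. This proves \eqref{local}.

\medskip\noindent\emph{Step 3: invariant cones.}
Fix a component of $\mathcal E$ and an even point $E$ in it. The operator
\[
\mathcal T=D\Psi_0(E)=e^{\mathcal A}\oplus e^{g'(R_*)}\oplus0
\]
is compact. By Corollary \ref{cor:spec}, the tangent space splits into its unstable, central and stable subspaces, $d=d^u+d^c+d^s$, with $\mathcal Td^c=d^c$. Choose $\lambda\in(0,1)$ and an equivalent norm $|d|=\max(|d^u|,|d^c|,|d^s|)$, invariant under the symmetries of $E$, such that
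\[
|\mathcal Td^u|\ge\lambda^{-1}|d^u|,\qquad|\mathcal Td^s|\le\lambda|d^s| .
\]
Fix a small $\ve>0$, with $\lambda+\ve<1-\ve$ and $1+\ve<\lambda^{-1}-\ve$. By \eqref{C1} there is a closed ball $\mathcal U$ around $E$, independent of $\zeta$, such that for small $\zeta$ the difference $d_k$ of two orbits in $\mathcal U$ satisfies
\begin{equation}\label{cone}
|d_{k+1}-\mathcal Td_k|\le\ve|d_k| .
\end{equation}
We call $d$ \emph{central} if $|d^c|>|d^s|$.

\begin{lem}\label{lem:cone}
Let $(d_k)_{k\ge0}$ be a bounded sequence satisfying \eqref{cone}.
\begin{itemize}
\item[(a)] $|d_k^u|\le\max(|d_k^c|,|d_k^s|)$ for all $k$.
\item[(b)] If $d_k$ is central, then so is $d_{k+1}$, and $|d^c_{k+1}-d^c_k|\le\ve|d_k^c|=\ve|d_k|$. This also holds for finite sequences with $d_k^u=0$.
\item[(c)] If no $d_k$ is central, then $|d_k|\le(\lambda+\ve)^k|d_0|$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that (a) fails at $k$. Then $|d_{k+1}^u|\ge(\lambda^{-1}-\ve)|d_k|$, while the other components of $d_{k+1}$ are at most $(1+\ve)|d_k|$. So (a) fails at all later steps, and the sequence is unbounded. In (b) we have $|d_k|=|d_k^c|$ by (a), and $|d^s_{k+1}|\le(\lambda+\ve)|d_k|<(1-\ve)|d_k|\le|d_{k+1}^c|$. In (c) we have $|d_k|=|d_k^s|$ for all $k$.
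\end{proof}

We choose $\ve$, $\mathcal U$ and the angle $\alpha_0$ of Step 4 for each of the finitely many components. Then we choose $\ve_1$, and finally $\zeta_0$. After a shift of the index, the orbit stays within $\ve_1$ of the component of $E$ for all $k\ge0$.

\medskip\noindent\emph{Step 4: selection of an axis.}
Let $o_k^\alpha$ be the odd part of $O_{-\alpha}u_k$. It is half the difference of the orbits $O_{-\alpha}u_k$ and $\sigma O_{-\alpha}u_k$, so it satisfies \eqref{cone} as long as $O_{-\alpha}u_k\in\mathcal U$. The odd central subspace has dimension at most one. Once it is oriented, every central odd vector has a sign, and by Lemma \ref{lem:cone}(b) this sign is preserved along the sequence. We claim that for some $\alpha$
\begin{equation}\label{axis}
O_{-\alpha}u_k\in\mathcal U\quad\text{and}\quad|o_k^\alpha|\le C(\lambda+\ve)^k\quad\text{for all }k\ge0 .
\end{equation}

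Suppose first that $E\ne E_0$. By Corollary \ref{cor:spec}(i), odd vectors have no unstable component, and the odd central line is spanned by $E'=\partial_\beta O_\beta E|_{\beta=0}$. The odd part of $O_\beta E$ is $\beta E'+o(\beta)$. Fix $\alpha_0>0$ so small that, for $0<|\beta|\le4\alpha_0$, this odd part is central with the sign of $\beta$, and $O_\beta E$ lies in the ball concentric with $\mathcal U$ of half its radius. If $\ve_1$ is small and $\alpha_0\le|\beta|\le4\alpha_0$, then the odd part of every state within $\ve_1$ of $O_\beta E$ is also central with the sign of $\beta$.

Choose $\beta_k$ with $\|u_k-O_{\beta_k}E\|\le\ve_1$. After rotating the solution, $\beta_0=0$. The map $\beta\mapsto O_\beta E$ is injective modulo $2\pi$ by Theorem \ref{thm:MF}(i), so by \eqref{smallstep} we can arrange that $|\beta_{k+1}-\beta_k|\le\alpha_0$. The vector $o_0^{\alpha_0}$ is central and negative, and $o_0^{-\alpha_0}$ is central and positive.

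Suppose that $k$ is the first index with $|\beta_k|>2\alpha_0$, say $\beta_k\in(2\alpha_0,3\alpha_0]$. Then $o_k^{\alpha_0}$ is positive. But $O_{-\alpha_0}u_i\in\mathcal U$ for $i\le k$, so the negative sign must have been preserved. This contradiction shows that $|\beta_k|\le2\alpha_0$ for all $k$. Hence $O_{-\alpha}u_k\in\mathcal U$ for all $k$ and all $|\alpha|\le\alpha_0$.

Let $A_\pm$ be the set of $\alpha\in[-\alpha_0,\alpha_0]$ for which some $o_k^\alpha$ is central with sign $\pm$. These sets are relatively open, disjoint and nonempty. By connectedness, some $\alpha$ belongs to neither. For this $\alpha$, Lemma \ref{lem:cone}(c) gives \eqref{axis}.

Now let $E=E_0$. Then all rotations of the orbit lie in $\mathcal U$. If $M\ne M_*$, there are no central vectors, and any $\alpha$ will do. If $M=M_*$, define $A_\pm$ as subsets of the whole circle of angles. They are open and disjoint. Moreover $A_-=A_++\pi$, because $O_\pi$ acts as $-1$ on the central subspace. So they cannot cover the circle, and \eqref{axis} follows again.

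From now on we rotate the solution so that $\alpha=0$.

\medskip\noindent\emph{Step 5: convergence.}
Apply Lemma \ref{lem:cone} to $d_k=u_{k+1}-u_k$. If no $d_k$ is central, then $\sum|d_k|<\infty$. Otherwise, for large $k$,
\[
|d_k|=|d_k^c|\ge c'(1-\ve)^k\qquad\text{with some }c'>0 .
\]
By \eqref{axis}, the odd part of $d_k$ is then $o(|d_k|)$ as $k\to\infty$. Let $e_k$ be the even part of $d_k^c$. Then $|e_k|/|d_k|\to1$, and $|e_{k+1}-e_k|<|e_k|$ for large $k$. By Corollary \ref{cor:spec} the vectors $e_k$ lie on a line, so they eventually point in the same direction. Their partial sums are bounded, because the orbit is bounded. So again $\sum|d_k|<\infty$. In both cases $u_k$ converges to an even fixed point $u_\infty$ of $\Psi_\zeta$.

The solution $u^*(\tau)$ starting from $u_\infty$ is even and $1$-periodic. By Proposition \ref{prop:limit} it stays in $\mathcal U$, and each $u^*(\tau)$ is a fixed point of $\Psi_\zeta$. By Lemma \ref{lem:cone}(c), the difference of two fixed points in $\mathcal U$ is central or zero. Thus an even fixed point in $\mathcal U$ is determined by its coordinate on the even central subspace, which has dimension at most one.

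Let $b(\tau)$ be this coordinate of $u^*(\tau)$. For each $s>0$, the continuous periodic function $b(\tau+s)-b(\tau)$ has zero mean, so it vanishes at some $\tau$. At that time $u^*(\tau+s)=u^*(\tau)$, and by uniqueness $s$ is a period. Hence $u^*$ does not depend on time. By Lemma \ref{lem:lwp}(i), $u(\tau)\to u_\infty$ as $\tau\to\infty$. By Lemma \ref{lem:lwp}(ii) and interpolation, the convergence holds in every $C^k$ norm. Therefore
\[
\dot X\to V=R_\infty^{-2}\,\Xi_\zeta(u_\infty),
\]
and $V$ is parallel to the $x$-axis because $u_\infty$ is even.

\medskip\noindent\emph{Step 6: the limit state.}
Statement (v) follows from \eqref{close} and \eqref{local}, since $\ve_1$ can be taken arbitrarily small as $\zeta\to0$.

If $E=(e^w,R_*,0)\ne E_0$, then $\Xi_0(E)=-\frac{R_*}\pi\int_Bxe^w\ne0$ by Theorem \ref{thm:MF}(i). Hence $|V|\ge c>0$.

Let $E=E_0$. Then $\Psi_\zeta(E_0)=E_0$ and $\Xi_\zeta(E_0)=0$. The difference $d=u_\infty-E_0$ satisfies $|d-\mathcal Td|\le\ve|d|$, so $|d-d^c|\le C\ve|d|$. If $M\ne M_*$, this forces $d=0$. If $M=M_*$, then $d^c$ is a multiple of $(J_1(k_1r)\cos\varphi,0,0)$. Since $\int_BxJ_1(k_1r)\cos\varphi>0$, we have $|D\Xi_0(E_0)d^c|\ge c|d^c|$. For small $\ve$ and $\mathcal U$, estimate \eqref{C1} then gives $|\Xi_\zeta(u_\infty)|\ge c|d|/2$.

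In all cases $V=0$ only if $u_\infty=E_0$. This proves (ii) and the bound on the speed in (iv). If $M\le8\pi/3$, then $\mathcal E=\{E_0\}$ by Theorem \ref{thm:MF}(i), which proves (iii).

\medskip\noindent\emph{Step 7: generic motion.}
Let $M>M_*$ and $E=E_0$. The central subspace is now trivial and the unstable one is not. Let $\mathcal W_k\subset\mathcal D$ be the set of data whose solution lies in $\mathcal U$ for all $\tau\ge k$. These sets are closed, and their union contains all data that converge to rest. It remains to show that each $\mathcal W_k$ has empty interior in $\mathcal D$.

Suppose not. Then the interior contains a point $U(0)$ with $\|n\|_0<K$, $R\in\operatorname{int}I$ and $|\rho|_{3/2}<\delta$. For small $s_0>0$ the state $U(s_0)$ has the same properties, and $n(s_0)\ge{\rm const}>0$. So $U(s_0)+\theta v\in\mathcal W_k$ for small $|\theta|$, for every tangent vector $v$ with bounded first component. Such vectors are dense.

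Put $T=k+1$ and $\mathcal J(s)=D\Phi^{T-s}(U(s))$. Apply Lemma \ref{lem:cone}(a) to the solutions starting from $U(s_0)+\theta v$ and $U(s_0)$, and let $\theta\to0$. We find that the range of $\mathcal J(s_0)$ lies in the closed cone $\{|d^u|\le|d^s|\}$. So the range is not dense, and some functional $\ell\ne0$ annihilates it. By the chain rule, $\ell\circ\mathcal J(s)=0$ for $0<s\le s_0$.

By Lemma \ref{lem:lwp}(i), for each $v$ the function $s\mapsto\ell(\mathcal J(s)v)$ is analytic on $(0,T)$ and tends to $\ell(v)$ as $s\to T$. Hence $\ell=0$, a contradiction. This completes the proof of (iv).
\end{proof}

We finish by showing that the bound in Theorem \ref{main}(i) cannot hold above the mass $4\pi$. The proof uses the localized second moment argument for the Keller-Segel system (cf.\ \cite{SS}). We do not claim that blow-up occurs for a fixed $\zeta>0$.

\begin{prop}\label{prop:super}
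Let $4\pi<M<\max Q$. There are a smooth positive density of mass $M$ on the disk of radius $R_*$ and a time $T^*<\infty$ with the following property. For every $K$ and all sufficiently small $\zeta$, the corresponding solution satisfies $\|n(\tau)\|_0>K$ for some $\tau<T^*$.
\end{prop}

\begin{proof}
Let $\xi=|z-1|^2/(1+|z|^2)$ and $Z=\nabla\xi$. Then $Z$ is tangent to $\partial B$, $Z(1)=0$, and $DZ(1)$ is the identity. Put $l=|z-1|+|z'-1|$. The first term of $S_Z$ in \eqref{virial} is $-1+O(l)$, and the last two are $O(l)$.

For the second term, consider the smooth function $Z(z)\bar z'+z\overline{Z(z')}+1-z\bar z'$. It vanishes on the set $\{z=z'\in\partial B\}$, and its gradient vanishes at $(1,1)$. The distance to this set is at most $C|1-z\bar z'|$, so the function is $O(l\,|1-z\bar z'|)$. Thus $\Re S_Z=-2+O(l)$. Also $\dv Z=2+O(|z-1|)$. By \eqref{virial}, solutions of \eqref{KS} satisfy
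\[
\frac d{d\tau}\int_Bn^0\xi\le2M-\frac{M^2}{2\pi}+C\Bigl(\int_Bn^0\xi\Bigr)^{1/2}.
\]
If the initial density is concentrated near $z=1$, the right-hand side stays below a negative constant. Hence $\|n^0\|_0$ becomes unbounded at a finite time $T^*$. It remains to apply Proposition \ref{prop:limit} on $[0,T]$, where $T<T^*$ is such that $\|n^0(T)\|_0>K$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{thm}{0}\setcounter{equation}{0}

The following statement is a form of the singular sphere covering inequality \cite{GM,BGJM}. We include the proof, which follows the level set computation of \cite{GHM}.

We use the Alexandrov-Bol inequality \cite{Ba,BC}. Let $J$ be a Jordan domain with $C^1$ boundary. If $v$ is smooth near $\overline J$ and $-\Delta v\le e^v+\mu$ with $\mu\ge0$, then
\begin{equation}\label{bol}
2\Bigl(\int_{\partial J}e^{v/2}\Bigr)^2\ge\Bigl(8\pi-2\int_J\mu-\int_Je^v\Bigr)\int_Je^v .
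\end{equation}

\begin{prop}\label{prop:cover}
Let $w_1\not\equiv w_2$ solve \eqref{MF} with the same $M$, and let $d=\hat w_1-\hat w_2$, with the extension \eqref{double}. Let $G\subset\mathbb C$ be a simply connected domain such that $d=0$ on its boundary in the Riemann sphere. Then
\[
\int_G\bigl(e^{\hat w_1}+e^{\hat w_2}\bigr)\ge\Lambda:=8\pi-8\,\mathcal H^1(G\cap\partial B).
\]
\end{prop}

\begin{proof}
Suppose that the integral is less than $\Lambda$. The radial derivative of $\hat w_i$ jumps by $-4$ across $\partial B$, so in the sense of distributions
\[
-\Delta\hat w_i\le e^{\hat w_i}+4\,\mathcal H^1|_{\partial B},\qquad-\Delta d=e^{\hat w_1}-e^{\hat w_2}.
\]
Apply \eqref{bol} to mollifications of $\hat w_2$ and pass to the limit. Every $C^1$ Jordan domain $J\Subset G$ then satisfies
\begin{equation}\label{iso}
\int_{\partial J}e^{\hat w_2/2}\ge H\Bigl(\int_Je^{\hat w_2}\Bigr),\qquad H(a):=\sqrt{a(\Lambda-a)/2}.
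\end{equation}
The function $H$ is concave, $H(0)=0$ and $H(\Lambda-a)=H(a)$. Hence $H(a\pm b)\le H(a)+H(b)$ whenever all the arguments lie in $[0,\Lambda]$. Consider an open set compactly contained in $G$ and bounded by finitely many disjoint $C^1$ Jordan curves. It is obtained by successively adding and removing the domains enclosed by these curves, and these domains lie in $G$ because $G$ is simply connected. So \eqref{iso} holds for such sets too.

The function $d$ is $C^1$, and it is analytic and nonconstant on both sides of $\partial B$. After exchanging $w_1$ and $w_2$ if necessary, it is positive somewhere in $G$. Put
\[
G_s=G\cap\{d>s\},\qquad A_i(s)=\int_{G_s}e^{\hat w_i}.
\]
For $s>0$ we have $G_s\Subset G$. Almost every $s$ is a regular value of $d$, by Sard's theorem applied off $\partial B$ and to $d|_{\partial B}$. Since $\nabla d\ne0$ almost everywhere, the functions $A_i$ are absolutely continuous, and $A_1'=e^sA_2'$. The divergence theorem, the coarea formula and \eqref{iso} give
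\[
(A_1-A_2)(-A_2')=\int_{\partial G_s}|\nabla d|\int_{\partial G_s}\frac{e^{\hat w_2}}{|\nabla d|}\ge\Bigl(\int_{\partial G_s}e^{\hat w_2/2}\Bigr)^2\ge\frac12A_2(\Lambda-A_2).
\]
Multiply by $e^s$ and integrate over $s>0$. Using $\int_0^\infty e^sA_2\,ds=A_1(0)-A_2(0)>0$, we obtain
\[
\frac{A_1(0)^2-A_2(0)^2}2-\frac12\int_0^\infty e^sA_2^2\,ds\ge\frac\Lambda2\bigl(A_1(0)-A_2(0)\bigr)-\frac12\int_0^\infty e^sA_2^2\,ds .
\]
Thus $A_1(0)+A_2(0)\ge\Lambda$, a contradiction.
\end{proof}

\end{document}
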